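\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oX}{\overline X}
\newcommand{\oY}{\overline Y}
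\newcommand{\oZ}{\overline Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Deligne--Lusztig covers as ray class fields]
      {Deligne--Lusztig Covers as Non-Abelian\\ Ray Class Fields in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Giulietti--Korchm\'aros curve and the two Skabelund curves are ray
class fields of the Hermitian, Suzuki and Ree curves, by theorems of
Skabelund and Tafazolian. We show that these theorems are the
one-dimensional abelian cases of a reciprocity law for all finite groups
of Lie type. Let $X$ be the Deligne--Lusztig variety of a Coxeter
element in a simply connected simple group, and let $Y\to X$ be its
Deligne--Lusztig cover. We prove that $Y$ is the largest tame cover of
$X$, abelian or not, in which the points of least degree split
completely. There is no restriction on the type, the rank or the finite
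field. The proof counts no points. It deforms a nodal curve, drawn on
the diagonal and the graph of Frobenius, inside $Y\times Y$.
\end{abstract}

\maketitle

\section{Introduction}

Several of the best curves over finite fields can be specified without
equations, by saying where a cover may ramify and which points must
split. Lauter \cite{Lauter} described the Hermitian, Suzuki and Ree
curves in this way. Each of these three curves has in turn a
distinguished cyclic cover attaining the Hasse--Weil bound. The first
was found by Giulietti and Korchm\'aros \cite{GK}, and the other two by
Skabelund \cite{Skabelund}. Skabelund proved that the
Giulietti--Korchm\'aros curve is the largest abelian cover which is tame
at the rational points, unramified elsewhere, and split at the points of
the next degree. He asked whether his own two curves have this property,
and Tafazolian \cite{Taf} has recently proved that they do.

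With their rational points removed, the three base curves belong to the
family of Coxeter varieties, which has a member for every finite group
of Lie type \cite{DL,Lusztig}. Each Coxeter variety carries a canonical
abelian cover, whose cohomology affords cuspidal representations of the
group. We prove that this cover is always characterized by ramification
and splitting, even among non-abelian covers.

Let $\bG$ be a simple, simply connected group over $k=\overline\F_p$,
and let $F$ be a Steinberg endomorphism. The Suzuki and Ree
endomorphisms are allowed. Put $G=\bG^F$, and fix an $F$-stable Borel
subgroup $\bB=\bT\bU$ with $F$-stable maximal torus $\bT$. Let $N$ be
the number of positive roots, let $r$ be the number of orbits of $F$ on
the simple reflections, and put $h=2N/r$. A \emph{Coxeter element} $c$
is a product of $r$ simple reflections, one from each orbit. With the
representatives $\dot w$ of Section~\ref{sec:prelim}, put
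\[
  X=\{g\bB: g^{-1}F(g)\in\bB c\bB\},\qquad
  Y=\{g\bU: g^{-1}F(g)\in\bU\dot c\bU\}.
\]
These are smooth varieties of dimension $r$, and $Y\to X$ is an \'etale
Galois cover with group $T=\bT^{cF}$.

The map $F^h$ is the Frobenius endomorphism of $X$ over a finite field
$\F_Q$. It is the first power of $F$ with a fixed point on $X$
\cite{Lusztig}. We give $Y$ the $\F_Q$-structure whose Frobenius
endomorphism is
\[
        \Phi(y)=F^h(y)\,\dot w_0^{-2};
\]
here $w_0$ is the longest element, and $\dot w_0^2$ is central of order
at most $2$. The closure $\oX$ of $X$ in $\bG/\bB$ is smooth, and its
boundary is a divisor with normal crossings. A finite \'etale cover of
$X$ is \emph{tame} if it is tamely ramified along this divisor.

\begin{theorem}\label{thm:main}
The cover $Y\to X$ is tame, and every point of $X(\F_Q)$ splits
completely in it. Conversely, every connected finite \'etale cover of
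$X$ over $\F_Q$ with these two properties is isomorphic to $Y/T'$ for a
subgroup $T'\le T$.
\end{theorem}

Passing to the limit over finite covers gives the following form of the
theorem.

\begin{corollary}\label{cor:pi1}
The quotient of the tame fundamental group of $X/\F_Q$ by the closed
normal subgroup generated by the Frobenius elements of the points of
$X(\F_Q)$ is $T$. Hence a tame $\ell$-adic local system on $X/\F_Q$ on
which these elements act trivially is a direct sum of the rank one
Deligne--Lusztig systems attached to characters of $T$.
\end{corollary}

For $G=\SL_n(q)$ one may take for $X$ Drinfeld's half-space, the
complement of the $\F_q$-rational hyperplanes in $\PP^{n-1}$. Then
$Q=q^n$, and $Y$ is the cyclic cover of degree $(q^n-1)/(q-1)$ defined
by the Moore determinant. For the large Ree group ${}^2F_4(q)$, with
$q=2q_0^2$, the variety $X$ is a surface, $Q=q^{12}$, and $Y$ has degree
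$q^2-2qq_0+q-2q_0+1$. For $r=1$ we recover the theorems of Skabelund
and Tafazolian. For $r>1$ we know of no earlier result of this kind,
even for abelian covers.

The proofs for curves begin with the Hasse--Weil bound, which forces
total ramification and hence a cyclic Galois group. In higher dimension
the Weil estimates do not give this; see Section~\ref{sec:remarks}.

Our argument runs as follows. One has $Y/G=\Aff^r$, so we may assume
that the given cover $Z$ lies over $Y$ and is Galois over $\Aff^r$, with
group
\[
        1\longrightarrow\Pi\longrightarrow\Gamma\longrightarrow G
        \longrightarrow1 .
\]
The two pullbacks of $Z$ to $Y\times Y$ are identified on the diagonal
and on the graph of $\Phi$. The splitting hypothesis says that the two
identifications agree where these subvarieties meet. We construct a
surface in $Y\times Y$, fibred in curves, such that one fibre lies in
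the union of the diagonal and the graph. Tameness allows us to carry the
identification to the generic fibre. The monodromy group of that fibre
is then the diagonal subgroup of $\Gamma\times_G\Gamma$. It is also a
normal subgroup, so $\Pi$ is central in $\Gamma$. Finally we exclude
central extensions.

The idea of reading a splitting condition as a gluing condition on two
crossing copies of a variety is due to Ihara \cite{Ihara}, who used it
for modular curves and deformed to characteristic zero. The use of a
deformation to control a fundamental group is in the spirit of Nori
\cite{Nori}. Centrality of the Galois group among lifted automorphisms
is also a step in \cite{Taf}, where it is deduced from total
ramification. We rely throughout on Lusztig's description of $X$
\cite{Lusztig}, and our coordinates on $Y\times Y$ are generalized
minors on a double Bruhat cell, as in \cite{FZ}.

Section~\ref{sec:prelim} sets up coordinates on $Y$ and a square root of
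$\Phi$. Section~\ref{sec:corner} contains the estimates at the boundary,
and Section~\ref{sec:family} the family of curves.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:remarks} returns to curves and comments on the
hypotheses.

\section{Preliminaries}\label{sec:prelim}

Varieties are over $k$ unless another field is named.

\subsection{The group}

Let $\alpha_i$ and $\omega_i$, $i\in I$, be the simple roots and the
fundamental weights. Let $\bU^-$ be opposite to $\bU$. We can choose the
root homomorphisms $\varphi_i:\SL_2\to\bG$ so that
\[
        F(\varphi_i(m))=\varphi_{\sigma(i)}(m^{(q_i)}),
\]
where $\sigma$ permutes $I$, the $q_i$ are powers of $p$, and
$m^{(q_i)}$ is the entrywise power. Put
\[
 e_i(z)=\varphi_i\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
 f_i(z)=\varphi_i\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad
 \dot s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
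\]
The $\dot s_i$ satisfy the braid relations, so reduced words define
representatives $\dot w$ of all Weyl group elements. Let $\iota$ be the
Chevalley involution, which induces the inverse transpose on each
$\varphi_i(\SL_2)$. It commutes with $F$, fixes every $\dot w$, and
exchanges $\bU$ and $\bU^-$.

The principal minor $\Delta_i$ is the regular function on $\bG$ with
$\Delta_i(vtu)=\omega_i(t)$ for $v\in\bU^-$, $t\in\bT$, $u\in\bU$. It is
invariant on both sides under $\varphi_{i'}(\SL_2)$ for $i'\ne i$, and
$\Delta_i(\varphi_i(m))=m_{11}$. The formula
\[
        \langle g\bU,g'\bU\rangle_i=\Delta_i\bigl(\iota(g)^{-1}g'\bigr)
\]
defines a symmetric function on $\bG/\bU\times\bG/\bU$.

\subsection{Coxeter varieties}

Write $c=s_{i_1}\cdots s_{i_r}$, and define $i_j$ for all $j\in\ZZ$ by
$i_{j+r}=\sigma(i_j)$. We write $g\bU\xrightarrow{w}g'\bU$ when
$g^{-1}g'\in\bU\dot w\bU$. A point $y\in Y$, with values in an
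algebraically closed field, determines a unique sequence
$(A_j)_{j\in\ZZ}$ in $\bG/\bU$ such that
\[
   A_0=y,\qquad A_{j-1}\xrightarrow{s_{i_j}}A_j,\qquad A_{j+r}=F(A_j).
\]
Let $B_j$ be the image of $A_j$ in $\bG/\bB$. For $j\ge0$, the map
$y\mapsto A_j$ is a morphism, and $B_j$ extends to a morphism on $\oX$.
On $\oX$, consecutive flags $B_{j-1},B_j$ are equal or in position
$s_{i_j}$.

We use the following facts from \cite[\S9]{DL} and
\cite[\S\S1, 2, 4]{Lusztig}. They hold for all connected reductive
groups.
\begin{enumerate}[label=\rm(L\arabic*)]
\item\label{L1} $X$ is irreducible.
\item\label{L2} Every flag in $X$ is opposite to every $F$-stable flag.
In particular, non-trivial $p$-elements of $G$ have no fixed points on
$X$.
\item\label{L3} The strata of $\oX$ are indexed by the $F$-stable
parabolic subgroups $\bP$. The stratum of $\bP$ is a Coxeter variety of
$\bP/R_u(\bP)$, and its closure contains the $F$-stable Borel subgroups
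of $\bP$.
\end{enumerate}
We call the $F$-stable flags \emph{corners}. They form one $G$-orbit,
and $r$ boundary divisors pass through each. Put $P_\infty=w_0\bB$.

The map $A_0\mapsto A_1$ is a universal homeomorphism from $Y$ to the
variety of the shifted word $s_{i_2}\cdots s_{i_{r+1}}$. It is defined
over $\F_Q$ and induces universal homeomorphisms on $X$ and $\oX$. So
Theorem~\ref{thm:main} is invariant under shifts. When $\sigma=1$, all
Coxeter elements are related by shifts \cite[Thm.~3.1.4]{GP}, and we
take $c=c_0c_1$, where each of $c_0,c_1$ is a product of commuting
simple reflections. Then, in all types,
\begin{equation}\label{eq:windows}
   s_{i_1}\cdots s_{i_N}=w_0=s_{i_{N+1}}\cdots s_{i_{2N}},
   \qquad \sigma^h=1 .
\end{equation}
For $\sigma=1$ this is \cite[Ch.~V, \S6, Ex.~2]{Bourbaki}. For
$\sigma\ne1$, the list of eigenvalues of $c\sigma$ in
\cite[\S7]{Springer} shows that $h$ is even and $(c\sigma)^{h/2}=-1$,
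which gives \eqref{eq:windows}. Both words have $N$ letters, so they are
reduced. The number $h$ is odd only in split type $A_{2m}$.

\subsection{Coordinates on \texorpdfstring{$Y$}{Y}}

For $\lambda,\mu\in\Aff^r$ put
\begin{equation}\label{eq:a}
  a(\lambda,\mu)
   =\prod_{j=1}^r e_{i_j}(\lambda_j)\,\dot s_{i_j}\,e_{i_j}(\mu_j)
   =\prod_{j=1}^r\varphi_{i_j}
     \begin{pmatrix}\lambda_j&\lambda_j\mu_j-1\\1&\mu_j\end{pmatrix}.
\end{equation}
The map $\mu\mapsto a(0,\mu)=\prod_j f_{i_j}(-\mu_j)\dot s_{i_j}$ is an
isomorphism from $\Aff^r$ onto $\dot c\bU\cap\bU^-\dot c$. Also
$\iota(a(\lambda,0))=a(0,\lambda)$.

By \eqref{eq:windows} we have $A_0\xrightarrow{w_0}A_N$. So there is a
unique $g_y\in\bG$ with
\[
        A_0=g_y\bU,\qquad A_N=g_y\dot w_0\bU .
\]

\begin{lemma}\label{lem:mu}
The map $y\mapsto g_y$ is an isomorphism from $Y$ onto
\[
   \{g\in\bG: g^{-1}F(g)=a(0,\mu)\text{ for some }\mu\}.
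\]
Thus $\mu:Y\to\Aff^r$ is a $G$-torsor. The fibre $\mu^{-1}(0)$ is the
inverse image of $X(\F_Q)$, and it equals $Y(\F_Q)$.
\end{lemma}

\begin{proof}
Put $g=g_y$ and $a=g^{-1}F(g)$. For $0\le j\le N$ we have
$A_j=g\dot s_{i_1}\cdots\dot s_{i_j}\bU$. The equations $A_r=F(A_0)$ and
$A_N=F(A_{N-r})$ give $a\in\dot c\bU$ and $a\in\bU^-\dot c$.

Conversely, suppose $g^{-1}F(g)=a(0,\mu)$. Then $g\bU\in Y$, and its
sequence is $A_j=ga_1\cdots a_j\bU$, where each $a_j$ has the form
$f_{i_j}(*)\dot s_{i_j}$. Since
$a_1\cdots a_N\in\bU^-\dot w_0=\dot w_0\bU$, we get $g=g_y$ for
$y=g\bU$.

If $\mu(y)=0$, then $F^h(g)=g\dot w_0^2$ by \eqref{eq:windows}, so
$\Phi(y)=y$. Suppose next that $y$ lies over $X(\F_Q)$. Then
$B_N,\dots,B_{2N}$ is a minimal gallery from $gw_0\bB$ to $g\bB$, so its
members are fixed by $g\bT g^{-1}$. One of them is $B_{N+r}=gaw_0\bB$.
Writing $a=\dot cu$ with $u\in\bU$, we see that $uw_0\bB$ is fixed by
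$\bT$. Hence $u=1$ and $\mu(y)=0$.
\end{proof}

Define
\[
        D:Y\longrightarrow Y,\qquad D(y)=\iota(g_y)\bU .
\]
This point lies in $Y$ because $\iota(a(0,\mu))\in\bU\dot c$. We have
$D(gy)=\iota(g)D(y)$ for $g\in G$.

\begin{lemma}\label{lem:D}
One has $D^2=\Phi$, and $D$ covers an endomorphism of $\oX$.
\end{lemma}

\begin{proof}
Let $\jmath(g\bU)=\iota(g)\dot w_0^{-1}\bU$, so that $D(y)=\jmath(A_N)$.
The map $\jmath$ descends to $\bG/\bB$, which gives the second
assertion. It commutes with $F$, and $\jmath^2$ is multiplication by
$\dot w_0^{-2}$. So it suffices to show that
$A_N(Dy)=\jmath(A_{2N}(y))$.

If $h$ is even this is clear, since $A_N=F^{h/2}(A_0)$. If $h=2m+1$,
then $A_N(y)$ is characterized by
$F^m(y)\xrightarrow{c_0}A_N\xrightarrow{c_1}F^{m+1}(y)$, while
\[
   F^m(A_N)\xrightarrow{c_1}A_{2N}\xrightarrow{c_0}F^{m+1}(A_N).
\]
The map $\jmath$ conjugates relative positions by $\dot w_0$, and this
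exchanges $\dot c_0$ and $\dot c_1$. The claim follows.
\end{proof}

We need a second system of coordinates, due to Lusztig. Each $B_j$ lies
in a Coxeter variety. By \ref{L2} we can write
\[
   A_j=v_jt_j\bU,\qquad v_j\in\bU^-,\quad t_j\in\bT,\qquad
   v_j=v_{j-1}f_{i_j}(z_j),\quad z_j\ne0 .
\]
Then $z_{j+r}=z_j^{q_{i_j}}$. Put $t(y)=t_0$ and
$\beta_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})$. Since
$f_i(z)\in\bU\alpha_i^\vee(z^{-1})\dot s_i\bU$, the variety $Y$ is
identified with the set of $(v,t,z)\in\bU^-\times\bT\times\Gm^r$
satisfying
\begin{equation}\label{eq:torus}
   v^{-1}F(v)=\prod_{j=1}^r f_{i_j}(z_j),\qquad
   t^{-1}\cdot{}^cF(t)=\prod_{j=1}^r\beta_j^\vee(z_j).
\end{equation}

Let $\bS$ be the group of those $t\in\bT$ for which the second equation
has a solution $z=z(t)$. The coroots $\beta_j^\vee$ and
$\alpha_{i_j}^\vee$, $1\le j\le r$, are bases of the same direct summand
of the cocharacter lattice. So $\bS$ is defined by the equations
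$\omega_{\sigma(i)}(t)=\omega_i(t)^{q_i}$ for
$\sigma(i)\notin\{i_1,\dots,i_r\}$. Hence $\bS$ is a torus with
coordinates $\theta_j=\omega_{i_j}$, $1\le j\le r$, and
\begin{equation}\label{eq:Qj}
        \omega_{i_j}(F(t))=\theta_j(t)^{Q_j}\qquad(t\in\bS),
\end{equation}
where $Q_j>1$ is the product of the $q_i$ over the orbit of $i_j$. We
write $\theta_j(y)$ for $\theta_j(t(y))$. Since $F$ fixes $\dot w_0^2$,
\begin{equation}\label{eq:thetaPhi}
        \theta_j(\Phi y)^{1-Q_j}=\bigl(\theta_j(y)^{1-Q_j}\bigr)^Q .
\end{equation}

The map $z:\bS\to\Gm^r$ is an \'etale isogeny with kernel $T$. By
\eqref{eq:torus}, $Y$ is its pullback along $z:X\to\Gm^r$, which is a
torsor under the $p$-group $(\bU^-)^F$. The two degrees are coprime, so
$Y$ is irreducible by \ref{L1}.

\subsection{Tame covers and adjacent maps}

Let $\cW$ be a normal integral Noetherian $k$-scheme, $\cW^\circ$ a
dense open subset, and $P\in\cW$ a point with algebraically closed
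residue field. We call two morphisms $\phi_1,\phi_2:\cW^\circ\to Y$
\emph{adjacent at $P$} if the following conditions hold.
\begin{itemize}
\item The induced maps to $\oX$ extend to $P$ and take the same value
$b\in\oX(k)$.
\item If $\epsilon$ is a local equation of a boundary divisor through
$b$, then $\phi_1^*\epsilon/\phi_2^*\epsilon$ is a unit at $P$.
\end{itemize}
An endomorphism of $\oX$ which maps $X$ into $X$ pulls back such an
$\epsilon$ to a unit times a monomial in boundary equations. So
adjacency is preserved by composition with $D$ or with an element of
$G$.

Let $\cN$ be the henselization of $\cW$ at $P$, and let $\cN^\circ$ be
the inverse image of $\cW^\circ$ in it.

\begin{lemma}\label{lem:adjacent}
Suppose that $\phi_1,\phi_2$ are adjacent at $P$ and agree on a
non-empty reduced closed subscheme $C\subset\cN^\circ$. Let $Z\to Y$ be
finite \'etale, with $Z\to X$ tame. Then there is an
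$\Aut(Z/Y)$-equivariant isomorphism $\phi_1^*Z\simeq\phi_2^*Z$ over
$\cN^\circ$ which is the identity over $C$.
\end{lemma}

\begin{proof}
Write $\bar\phi_1,\bar\phi_2$ for the maps to $X$, and $\epsilon_l$ for
the boundary equations at $b$. By Abhyankar's lemma
\cite[Exp.~XIII, \S5]{SGA1}, there is an integer $m$ prime to $p$ such
that, over the henselization at $b$, the cover $Z\to X$ is split by the
Kummer torsor $\mathcal K$ of $m$-th roots of the $\epsilon_l$.

The unit $\phi_1^*\epsilon_l/\phi_2^*\epsilon_l$ equals $1$ on $C$, hence
at $P$. It has a unique $m$-th root on $\cN$ with value $1$ at $P$. This
root equals $1$ on $C$, because every component of $C$ has $P$ in its
closure. We obtain an isomorphism of torsors
$\bar\phi_1^*\mathcal K\simeq\bar\phi_2^*\mathcal K$ which is the
identity over $C$. It induces isomorphisms
$\bar\phi_1^*Z'\simeq\bar\phi_2^*Z'$, functorial in the covers $Z'$
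split by $\mathcal K$. For $Z'=Y$, the section $\phi_1$ is carried to
the section $\phi_2$, since this holds on $C$ and $\cN^\circ$ is
connected. Now restrict the isomorphism for $Z'=Z$ to these sections.
\end{proof}

\section{The cover near a corner}\label{sec:corner}

Let $K\supset k$ be an algebraically closed field with a non-archimedean
absolute value and valuation ring $\cO$. For $x,y\in K^\times$ write
$x\sim y$ if $|x/y-1|<1$.

\begin{lemma}\label{lem:dominant}
Let $s_{l_1}\cdots s_{l_N}=w_0$. Let $\zeta_1,\dots,\zeta_N\in K$
satisfy $|\zeta_j|>1$, and $|\zeta_j|<|\zeta_{j'}|$ whenever $j<j'$ and
$l_j=l_{j'}$. Put $n=f_{l_1}(\zeta_1)\cdots f_{l_N}(\zeta_N)$. Then
$n\bB$ specializes to $w_0\bB$. Moreover, for each $i$ there are
integers $m_j^0\ge0$ with
\[
   |\Delta_i(\dot w_0^{-1}n)|=\prod_j|\zeta_j|^{m^0_j},\qquad
   \sum_jm_j^0\alpha_{l_j}=\omega_i-w_0\omega_i .
\]
\end{lemma}

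\begin{proof}
Let $v^+$ be a highest vector of the simple module of highest weight
$\omega_i$. Expanding $f_l(\zeta)=\sum_m\zeta^mf_l^{(m)}$ gives
\[
   nv^+=\sum_{\mathbf m}\zeta^{\mathbf m}
        f_{l_1}^{(m_1)}\cdots f_{l_N}^{(m_N)}v^+ .
\]
Put $w_j=s_{l_j}\cdots s_{l_N}$ and $w_{N+1}=1$. Define $m_j^0\ge0$ by
$w_{j+1}\omega_i-w_j\omega_i=m_j^0\alpha_{l_j}$. The term
$\mathbf m=\mathbf m^0$ passes through the extremal weights
$w_j\omega_i$, and is a non-zero lowest weight vector.

The product $f_{l_j}(*)\cdots f_{l_N}(*)$ lies in the closure of
$\bB w_j\bB$. So $f_{l_j}^{(m_j)}\cdots f_{l_N}^{(m_N)}v^+$ lies in the
span of $\bB\dot w_jv^+$, all of whose weights are at least
$w_j\omega_i$. If the term $\mathbf m$ is non-zero, it follows that
\[
   \sum_{j'\ge j,\ l_{j'}=l}m_{j'}\le\sum_{j'\ge j,\ l_{j'}=l}m^0_{j'}
   \qquad\text{for all $j$ and $l$.}
\]
Summation by parts, for each letter $l$, now gives
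$|\zeta^{\mathbf m}|<|\zeta^{\mathbf m^0}|$ when
$\mathbf m\ne\mathbf m^0$. This proves the formula. It also shows that
the line through $nv^+$ specializes to the lowest weight line. As this
holds for every $i$, the flag $n\bB$ specializes to $w_0\bB$.
\end{proof}

Call $y\in Y(K)$ \emph{deep} if $|z_j(y)|>1$ for $1\le j\le r$. Then
$|z_j|>1$ for all $j\in\ZZ$, and $|z_j|$ increases strictly along the
occurrences of any one letter.

\begin{proposition}\label{prop:deep}
Let $x,y\in Y(K)$ be deep, with $|z_j(x)|\le|z_j(y)|$ for
$1\le j\le r$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:pair} For $1\le j\le r$,
\[
   \langle Dy,x\rangle_{i_j}\sim\frac{\theta_j(x)}{\theta_j(y)},\qquad
   \langle F(Dy),x\rangle_{i_j}\sim\frac{\theta_j(x)}{\theta_j(y)^{Q_j}}.
\]
\item\label{it:corner} The image of $y$ in $\oX$ specializes to
$P_\infty$.
\item\label{it:small} $|\theta_j(y)|<1$ for $1\le j\le r$.
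\end{enumerate}
\end{proposition}

\begin{proof}
Symbols without an argument refer to $y$. Let $e\in\{0,1\}$ and $b=er$.
The letters $i_{b+1},\dots,i_{b+N}$ form a reduced word for $w_0$.
Choose $\delta\in\bT(K)$ with $\alpha_i(\delta)^{-1}=z_{j(i)}$, where
$j(i)$ is the last index $j\le b$ with $i_j=i$. Put
$H=\delta\,\bU^-(\cO)\,\delta^{-1}$.

The group $H$ contains $f_{i_j}(z_j(x))$ and $f_{i_j}(z_j(y))$ for all
$j\le b$. Since $|\alpha_i(\delta)|<1$ for all $i$, it also contains
$F^{-mh}(v)$ for any given $v\in\bU^-(K)$ and all large $m$. Applying
this to $v_{-mhr}=F^{-mh}(v_0)$, for both $x$ and $y$, we find
\[
        v_0(x)\in H,\qquad v_b\in H .
\]

Write $F^e(g_y)=v_b\,u\,t_b$ with $u\in\bU(K)$. Computing $B_{b+N}$ in
two ways gives $uw_0\bB=n\bB$, where
$n=\prod_{j=b+1}^{b+N}f_{i_j}(z_j)$. Lemma~\ref{lem:dominant} applies to
$\delta^{-1}n\delta$. It shows that $\delta^{-1}u\delta$ lies in
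$\bU(\cO)$ and reduces to $1$. Now
\[
   \langle F^e(Dy),x\rangle_i
   =\frac{\omega_i(t(x))}{\omega_i(t_b)}\,
     \Delta_i\bigl(\delta^{-1}u^{-1}v_b^{-1}v_0(x)\,\delta\bigr).
\]
The argument of $\Delta_i$ lies in $\bG(\cO)$ and reduces to an element
of $\bU^-$, so the last factor is $\sim1$. Since $t_b=F^e(t(y))$,
assertion \ref{it:pair} follows from \eqref{eq:Qj}.

Take $e=0$. The flag $\delta^{-1}B_N=\delta^{-1}v_0u\delta\,w_0\bB$
specializes to $w_0\bB$. So does $B_N$, because conjugation by $\delta$
contracts $\bU$. Then $B_{N+r}=F(B_N)$ has the same specialization. The
$r$ letters between these two flags are distinct, so all the
intermediate flags specialize to $w_0\bB$ as well. Applying powers of
$F$ gives \ref{it:corner}.

For \ref{it:small}, let $n_0=v_0^{-1}v_N$ and $n_N=v_N^{-1}v_{2N}$, and
write $w_0\omega_i=-\omega_{i^*}$. Both $t_0^{-1}n_0t_N$ and
$t_N^{-1}n_Nt_{2N}$ lie in $\bU\dot w_0\bU$. Hence
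\[
  \omega_i(t_0)\,\omega_{i^*}(t_N)\,\Delta_{i^*}(\dot w_0^{-1}n_0)=1
  =\omega_{i^*}(t_N)\,\omega_i(t_{2N})\,\Delta_i(\dot w_0^{-1}n_N).
\]
As $\omega_i(t_{2N})=\omega_i(t_0)^Q$, we obtain
\[
   \omega_i(t_0)^{Q-1}
   =\Delta_{i^*}(\dot w_0^{-1}n_0)/\Delta_i(\dot w_0^{-1}n_N).
\]
By Lemma~\ref{lem:dominant}, the absolute values of the numerator and
the denominator are monomials in the $|z_j|$. Both have weight
$\omega_i+\omega_{i^*}$, so they have the same total degree in each
letter. The denominator involves later occurrences of each letter, so
it is larger. Thus $|\omega_i(t_0)|<1$.
\end{proof}

Let $\oY$ be the normalization of $\oX$ in $Y$. The $z_j$ are units on
$X$. So at $P_\infty$ each $z_j$ is a unit times a Laurent monomial
$\prod_l\epsilon_l^{n_{jl}}$ in the $r$ boundary equations.

\begin{lemma}\label{lem:total}
The matrix $(n_{jl})$ is non-singular. Each corner has exactly one point
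of $\oY$ above it.
\end{lemma}

\begin{proof}
Give $k(\bS)$ a monomial absolute value for which the $\log|z_j|$ are
positive and linearly independent over $\QQ$, and extend it to $k(Y)$.
Its centre on $\oX$ is $P_\infty$, by
Proposition~\ref{prop:deep}\ref{it:corner}. This proves the first
assertion.

The ramification index of $k(\bS)/k(z)$ is $|T|$, and $[k(X):k(z)]$ is a
power of $p$. So $k(Y)/k(X)$ is totally ramified, and the centre on
$\oY$ is fixed by $T$. The other corners are $G$-conjugate to
$P_\infty$.
\end{proof}

Fix a cocharacter $\eta$ of $\bS$ with $\deg(z_j\circ\eta)>0$ for all
$j$, and put
\[
        d_j=(1-Q_j)\deg(\theta_j\circ\eta),\qquad 1\le j\le r .
\]
Let $\xi\in K$ with $|\xi|>1$. We say that $y\in Y(K)$ has \emph{size}
$\xi$ if
\begin{equation}\label{eq:size}
        |\theta_j(y)|^{1-Q_j}=|\xi|^{d_j}\qquad(1\le j\le r).
\end{equation}
Such a point satisfies $|z_j(y)|=|z_j(\eta(\xi))|$, so it is deep. Such
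points exist, since $t:Y\to\bS$ is surjective. Therefore $d_j>0$, by
Proposition~\ref{prop:deep}\ref{it:small}.

\begin{lemma}\label{lem:branch}
Let $\Omega\supset k$ be algebraically closed, and let $K$ be an
algebraic closure of $\Omega((\xi^{-1}))$. Let $b_1,\dots,b_r\in\Omega$
be algebraically independent over $k$. If $y\in Y(K)$ satisfies
$\mu_j(y)=b_j\xi^{d_j}$ for all $j$, then some $G$-translate of $y$ has
size $\xi$.
\end{lemma}

\begin{proof}
Choose $y'\in Y(K)$ with $\theta_j(y')^{1-Q_j}=b_j\xi^{d_j}$ for all
$j$. It has size $\xi$. By \eqref{eq:a} and
Proposition~\ref{prop:deep}\ref{it:pair},
\[
   \mu_j(y')=\Delta_{i_j}\bigl(a(0,\mu(y'))^{-1}\bigr)
   =\langle F(Dy'),y'\rangle_{i_j}\sim b_j\xi^{d_j}.
\]
So at both $y$ and $y'$, a non-zero polynomial in $k[\mu]$ of weighted
degree $n$, for the weights $d_j$, has absolute value $|\xi|^n$. Thus
$y$ and $y'$ are generic points of $Y$, and the absolute values they
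induce on $k(Y)$ agree on $k(\mu)=k(Y)^G$. These absolute values are
therefore conjugate under $G$.
\end{proof}

\section{Smoothing the diagonal and the graph of Frobenius}
\label{sec:family}

\subsection{Coordinates on \texorpdfstring{$Y\times Y$}{Y x Y}}

Put
\begin{align*}
  V&=\{(\lambda,\mu,\kappa)\in\Aff^r\times\Aff^r\times\bS:
        z_j(\kappa)(1-\lambda_j\mu_j)=1\text{ for all }j\},\\
  W&=\{(g,\lambda,\mu,\kappa)\in\bG\times V:
        g^{-1}F(g)=a(\lambda,\mu)\}.
\end{align*}
Then $V$ is \'etale over $\Aff^{2r}$, and $W\to V$ is a $G$-torsor by
the Lang--Steinberg theorem. Define
\[
        p_1=g\bU,\qquad p_2=\iota(g\kappa)\bU .
\]

\begin{lemma}\label{lem:W}
The pair $(p_1,p_2)$ is an injective morphism $W\to Y\times Y$. The maps
$p_1$ and $Dp_2$ are $G$-equivariant. For $1\le j\le r$,
\begin{equation}\label{eq:pairings}
  \langle p_2,p_1\rangle_{i_j}=\frac1{\theta_j(\kappa)},\quad
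  \langle Fp_2,p_1\rangle_{i_j}=\frac{\mu_j}{\theta_j(\kappa)^{Q_j}},\quad
  \langle Fp_1,p_2\rangle_{i_j}=\frac{\lambda_j}{\theta_j(\kappa)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:axes}
\begin{aligned}
  p_2&=Dp_1,&\mu(p_1)&=\mu&&\text{where }\lambda=0,\ \kappa=1;\\
  p_1&=Dp_2,&\mu(p_2)&=\lambda&&\text{where }\mu=0,\ \kappa=1.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $a=a(\lambda,\mu)$. Then $a\in\bU\dot c\bU$, so $p_1\in Y$. The
$j$-th factor in \eqref{eq:a} lies in
$\bU^-\alpha_{i_j}^\vee(1-\lambda_j\mu_j)\dot s_{i_j}\bU^-$. Hence
\[
   a\in\bU^-\prod_j\beta_j^\vee(1-\lambda_j\mu_j)\,\dot c\,\bU^- .
\]
By the equations of $V$, this gives
$\kappa^{-1}aF(\kappa)\in\bU^-\dot c\bU^-$. So $p_2\in Y$.

The letters $i_1,\dots,i_r$ are distinct, so $\Delta_{i_j}(a)=\lambda_j$
and $\Delta_{i_j}(a^{-1})=\mu_j$. The three pairings in
\eqref{eq:pairings} are the values of $\Delta_{i_j}$ at $\kappa^{-1}$,
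$F(\kappa)^{-1}a^{-1}$ and $\kappa^{-1}a$, which proves
\eqref{eq:pairings}. The cosets $g\bU$ and $g\kappa\bU^-$ determine $g$
and $\kappa$, hence $\lambda$ and $\mu$. This is the injectivity.
Equivariance is clear. Finally, \eqref{eq:axes} follows from
Lemma~\ref{lem:mu}, applied to $g$ in the first case and to $\iota(g)$
in the second.
\end{proof}

Thus $(p_1,Dp_2)$ maps the two loci in \eqref{eq:axes} onto the graph of
$\Phi$ and onto the diagonal.

\subsection{A family of hyperbolas}

Let $b_1,\dots,b_r,b'_1,\dots,b'_r$ be indeterminates, and let $\Omega$
be an algebraic closure of $k(b,b')$. Let $\Sigma$ be the pullback of
$V\to\Aff^{2r}$ along the map
\begin{equation}\label{eq:surface}
   \Aff^2_\Omega\longrightarrow\Aff^{2r},\qquad
   \mu_j=b_j\xi^{d_j},\quad\lambda_j=b_j'\xi'^{\,d_j}.
\end{equation}
With $\tau=\xi\xi'$, the surface $\Sigma$ is fibred in hyperbolas over
the curve
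\[
   E=\{(\tau,\kappa): z_j(\kappa)(1-b_jb'_j\tau^{d_j})=1
      \text{ for all }j\}.
\]
The completed local ring of $E$ at $(0,1)$ is $R=\Omega[[\tau]]$. Over
$R$ the fibration becomes
\[
        \cC^\circ=\operatorname{Spec}R[\xi,\xi']/(\xi\xi'-\tau).
\]
Its special fibre is the union of the axes $\xi'=0$ and $\xi=0$. They
map to the first and the second locus in \eqref{eq:axes}, respectively.

\begin{lemma}\label{lem:bertini}
Let $Z\to Y$ be a connected finite \'etale cover. Put $Z_1=p_1^*Z$,
$Z_2=(Dp_2)^*Z$ and $\cZ=Z_1\times_WZ_2$, regarded as covers of $V$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:surf} The pullback of $\cZ$ to $\Sigma$ is irreducible.
\item\label{it:gen} The pullback of $Z_1$ to the geometric generic fibre
of $\cC^\circ$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $\cZ$ is smooth of pure dimension $2r$, and it maps
injectively to the irreducible variety $Z\times Z$. So it is
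irreducible. Regard \eqref{eq:surface} as a $k$-morphism
$\psi:\Aff^{2r}\times\Aff^2\to\Aff^{2r}$ in the variables
$b,b',\xi,\xi'$. Where $\xi\xi'\ne0$, it is a trivial $\Gm^2$-bundle.
Hence $\psi^*\cZ$, which is \'etale over $\Aff^{2r+2}$, is irreducible.
Its generic fibre over the space of $(b,b')$ is smooth and irreducible.
Since all $d_j$ are positive, this fibre has a rational point above
$\xi=\xi'=0$. So it is geometrically irreducible, which is
\ref{it:surf}.

By Lemma~\ref{lem:mu}, the restriction of $Z_1$ to
$\{\lambda=0,\kappa=1\}$ is $Z$. The same argument then shows that $Z_1$
is irreducible over the axis $\xi'=0$. Let $R'$ be the integral closure
of $R$ in a finite extension of its fraction field. The scheme
$\cC^\circ_{R'}$ is normal and connected. Every connected component of
the pullback of $Z_1$ surjects onto it, so there is only one component.
Being normal, this component is irreducible. This proves \ref{it:gen}.
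\end{proof}

Let $\cC$ be the closure of $\cC^\circ$ in $\PP^1_R\times\PP^1_R$. It is
obtained by adding the two sections $\xi=\infty$ and $\xi'=\infty$. Let
$\cW^\circ\to\cC^\circ$ be the pullback of $W\to V$. It is irreducible,
by Lemma~\ref{lem:bertini} with $Z=Y$. Let $\cW$ be the normalization of
$\cC$ in $\cW^\circ$.

\begin{proposition}\label{prop:ends}
Let $P$ be a closed point of $\cW\setminus\cW^\circ$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:end1} If $\xi(P)=\infty$, then $\Phi p_1$ and $Dp_2$ are
adjacent at $P$.
\item\label{it:end2} If $\xi'(P)=\infty$, then $\Phi p_1$ and
$\Phi Dp_2$ are adjacent at $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\xi(P)=\infty$, and choose a branch of the special fibre
at $P$. Along it $p_2=Dp_1$ and $\mu_j(p_1)=b_j\xi^{d_j}$. The assertion
is invariant under $G$. So by Lemma~\ref{lem:branch} we may assume that
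$p_1$ has size $\xi$ along the branch. Consider the rational functions
\[
   \rho_j=\frac{\theta_j(p_1)^{1-Q_j}}{b_j\xi^{d_j}},\qquad
   \rho'_j=\frac{\theta_j(Dp_2)^{1-Q_j}}{(b_j\xi^{d_j})^Q}
   \qquad(1\le j\le r)
\]
on $\cW$. By \eqref{eq:thetaPhi} and \eqref{eq:size}, they have finite
non-zero limits at $P$ along the branch.

We claim that if an absolute value on the function field of $\cW$ is
centred at $P$ and satisfies $|\rho_j|=|\rho_j'|=1$ for all $j$, then
\begin{equation}\label{eq:rho}
        \rho_j\sim1,\qquad\rho'_j\sim1 .
\end{equation}
Extend it to an algebraic closure $K$. Put $x=p_1$, and write $p_2=Dy$
with $y\in Y(K)$; this is possible since $D^2=\Phi$. Then $Dp_2=\Phi y$,
and both $x$ and $y$ have size $\xi$. In particular they are deep, with
$|z_j(x)|=|z_j(y)|$. Since $\kappa(P)=1$, comparing \eqref{eq:pairings}
with Proposition~\ref{prop:deep}\ref{it:pair} gives
\[
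   \theta_j(x)\sim\theta_j(y),\qquad
   \theta_j(x)\,\theta_j(y)^{-Q_j}\sim b_j\xi^{d_j}.
\]
This proves \eqref{eq:rho}.

Suppose that $(\rho,\rho'):\cW\dashrightarrow(\PP^1)^{2r}$ is not a
morphism at $P$, and take the normalization of its graph. By Zariski's
main theorem, the fibre over $P$ is a connected union of curves, and
$(\rho,\rho')$ is non-constant on each of them. One of these curves
meets the strict transform of our branch. At the point of intersection
all $\rho_j,\rho'_j$ are finite and non-zero, so they are units at the
generic point of the curve. By \eqref{eq:rho} they are constant on it,
a contradiction. Hence all $\rho_j,\rho'_j$ are units at $P$.

It follows that for every absolute value centred at $P$ the points $x$
and $y$ above are deep. So $\Phi p_1=\Phi x$ and $Dp_2=\Phi y$
specialize to $P_\infty$. The same argument with graphs shows that both
maps to $\oX$ extend to $P$, with value $P_\infty$.

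A power of $\theta_j(\Phi p_1)/\theta_j(Dp_2)$ equals the unit
$\rho_j^Q/\rho'_j$. By normality this quotient is a unit at $P$, and
hence so is $z_j(\Phi p_1)/z_j(Dp_2)$. By Lemma~\ref{lem:total}, a power
of each boundary equation $\epsilon_l$ is a unit times a Laurent
monomial in the $z_j$. So $\epsilon_l(\Phi p_1)/\epsilon_l(Dp_2)$ is a
unit at $P$. This proves \ref{it:end1}.

We have used only \eqref{eq:pairings}, \eqref{eq:axes}, the action of
$G$, and $\kappa(P)=1$. So the argument applies at $\xi'=\infty$ with
$p_1$ and $p_2$ exchanged. It shows that $\Phi p_2$ and $Dp_1$ are
adjacent there. Composing with $D$ gives \ref{it:end2}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section, $Z\to Y$ is a connected finite \'etale cover
such that $Z\to X$ is tame and $Z\to Y/G=\Aff^r$ is Galois. Let $\Gamma$
be its Galois group, and let $\Pi=\Aut(Z/Y)$ be the kernel of
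$\Gamma\to G$.

\begin{proposition}\label{prop:central}
Suppose that $Z\to Y$ and the action of $\Gamma$ are defined over
$\F_Q$, and that every point of $Y(\F_Q)$ splits completely in $Z$. Then
$\Pi$ is central in $\Gamma$.
\end{proposition}

\begin{proof}
The Frobenius endomorphism of $Z$ gives a $\Gamma$-equivariant
isomorphism
\begin{equation}\label{eq:frob}
        Z\simeq\Phi^*Z
\end{equation}
over $Y$. By the splitting hypothesis, it is the identity over
$Y(\F_Q)$.

Pull back $Z_1=p_1^*Z$ and $Z_2=(Dp_2)^*Z$ to $\cW^\circ$. Above the
axis $\xi=0$ we have $Dp_2=p_1$, so the two covers are equal. Above the
axis $\xi'=0$ we have $Dp_2=\Phi p_1$, so \eqref{eq:frob} identifies
them. The points above the origin map to $\mu^{-1}(0)=Y(\F_Q)$, where
the two identifications agree. We obtain a $\Gamma$-equivariant
isomorphism $\psi_0:Z_1\to Z_2$ over the special fibre $\cW^\circ_0$.

We extend $\psi_0$ to $\cW^\circ$. Let $\cI^\circ\to\cW^\circ$ be the
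finite \'etale scheme of $\Pi$-equivariant isomorphisms from $Z_1$ to
$Z_2$. Let $\cI$ be the normalization of $\cW$ in $\cI^\circ$. Then
$\psi_0$ is a section of $\cI$ over $\cW_0^\circ$. Let $P$ be a closed
point of $\cW\setminus\cW^\circ$, with henselization $\cN$. By
Proposition~\ref{prop:ends}, Lemma~\ref{lem:adjacent} and
\eqref{eq:frob}, there is a section of $\cI^\circ$ over $\cN^\circ$
which agrees with $\psi_0$ on the whole special fibre of $\cN^\circ$.
Its closure is a connected component of $\cI\times_{\cW}\cN$ mapping
isomorphically onto $\cN$.

Consequently the closure of the image of $\psi_0$ is open and closed in
the special fibre of $\cI$. Since $\cI$ is proper over the complete ring
$R$, this set is the special fibre of an open and closed subscheme of
$\cI$. Over $\cW^\circ$ that subscheme is finite \'etale of degree one.
It is therefore an isomorphism
\[
        \psi:Z_1\longrightarrow Z_2\qquad\text{over }\cW^\circ
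\]
extending $\psi_0$. The extension is unique, because $\cW^\circ$ is
connected. So $\psi$ is $\Gamma$-equivariant.

The cover $\cZ\to V$ is a torsor under $\Gamma\times_G\Gamma$. By
Lemma~\ref{lem:bertini}\ref{it:gen}, the graph of $\psi$ is an
irreducible component of its pullback to the geometric generic fibre of
$\Sigma\to E$. The stabilizer of this component is the diagonal subgroup
$\Gamma$.

On the other hand, the pullback of $\cZ$ to $\Sigma$ is irreducible, by
Lemma~\ref{lem:bertini}\ref{it:surf}. Let $L$ be the algebraic closure
of $\Omega(E)$ in its function field. The components over the geometric
generic fibre correspond to the $\Omega(E)$-embeddings of $L$ into an
algebraic closure. So the stabilizer of each is the kernel of the action
of $\Gamma\times_G\Gamma$ on $L$. In particular it is normal.

Thus the diagonal is normal in $\Gamma\times_G\Gamma$. Conjugating
$(\gamma,\gamma)$ by $(\pi,1)$ gives $\pi\gamma\pi^{-1}=\gamma$ for all
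$\gamma\in\Gamma$ and $\pi\in\Pi$.
\end{proof}

To exclude central extensions of degree $p$ we need one more lemma.

\begin{lemma}\label{lem:fixed}
For every $p$-element $g\in G$, the fixed set $\oY^g$ is non-empty and
connected.
\end{lemma}

\begin{proof}
The element $g$ fixes a corner. Suppose that it fixes a point in the
stratum of $\bP$. Then $g\in\bP$, and $g\in R_u(\bP)$ by \ref{L2}. So it
fixes the closure of the stratum pointwise. By \ref{L1} and \ref{L3},
every connected component of $\oX^g$ therefore contains a corner.

If $g$ fixes two corners, it fixes a minimal gallery joining them in the
building of $G$. Two consecutive chambers of this gallery lie in a
parabolic subgroup $\bP$ of relative rank one, and they are opposite in
$\bP/R_u(\bP)$. Hence $g\in R_u(\bP)$, and the two chambers are joined
in $\oX^g$. Thus $\oX^g$ is connected.

The element $g$ commutes with the abelian $p'$-group $T$, which is
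transitive on the fibres of $\oY\to\oX$. So $g$ acts trivially on every
fibre which it preserves, and $\oY^g$ is the inverse image of $\oX^g$.
The group $T$ permutes its connected components transitively, and fixes
one of its points by Lemma~\ref{lem:total}.
\end{proof}

\begin{proposition}\label{prop:nocentral}
If $\Pi$ is central in $\Gamma$, then $\Pi=1$.
\end{proposition}

\begin{proof}
Otherwise we may replace $Z$ by a quotient and assume that $\Pi$ has
prime order $\ell$.

Suppose that $\ell\ne p$. The abelianization of $G$ is a $p$-group,
since $G$ is generated by $p$-elements. The Schur multiplier of $G$ is
also a $p$-group. For perfect $G$ this is \cite[Thm.~6.1.4]{GLS}. The
groups which are not perfect are $\SL_2(2)$, $\SL_2(3)$,
$\operatorname{SU}_3(2)$, ${}^2B_2(2)$, $G_2(2)$, ${}^2G_2(3)$ and
${}^2F_4(2)$, with trivial multiplier, and
$\operatorname{Sp}_4(2)\cong S_6$, with multiplier of order $2$. Hence
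$\Gamma\cong G\times\Pi$. Then $Z/G$ is a connected \'etale cyclic cover
of $\Aff^r$ of degree $\ell$, which is impossible.

Suppose that $\ell=p$. Let $\oZ$ be the normalization of $\oX$ in $Z$.
By Abhyankar's lemma, the stabilizers in $\Pi$ of the points of $\oZ$
have order prime to $p$. So $\Pi$ acts freely on $\oZ$.

Let $g\in G$ be a $p$-element and $b\in\oY^g$. Exactly one lift
$\tilde g\in\Gamma$ acts trivially on the fibre over $b$. The sets of
points $b$ belonging to the different lifts are closed and disjoint. By
Lemma~\ref{lem:fixed}, the lift $\tilde g$ is independent of $b$. The
map $g\mapsto\tilde g$ is therefore compatible with conjugation. It is a
homomorphism on the Sylow $p$-subgroup $\bU^F$, since this group fixes
the point of $\oY$ above the corner $\bB$. By Gasch\"utz's theorem,
$\Gamma\cong G\times\Pi$.

Write $\tilde g=(g,\chi(g))$. The homomorphism $\chi:\bU^F\to\Pi$ takes
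equal values on elements which are conjugate in $G$. By the focal
subgroup theorem it extends to $G$. After changing the splitting, we may
assume that $\tilde g=(g,1)$ for every $p$-element $g$.

If $(g,\pi)$ fixes a point of $\oZ$, then so does its $p$-part
$(g_p,\pi)$, and hence $\pi=1$. So $\Pi$ acts freely on $\oZ/G$, and
$\oZ/G\to\oY/G$ is a connected \'etale cover of degree $p$. But $\oY/G$
is a projective variety with function field $k(\mu)$. The corresponding
extension of $k(\mu)$ is thus unramified along every divisor of $\PP^r$.
This contradicts purity of the branch locus and the simple connectedness
of $\PP^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cover $Y\to X$ is Galois of degree prime to $p$, so it is tame. The
points of $X(\F_Q)$ split in it by Lemma~\ref{lem:mu}.

Let $Z_0\to X$ be a connected tame cover over $\F_Q$ in which these
points split completely. Let $Z$ be the Galois closure, over the
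$\F_Q$-variety $Y/G$, of a connected component of $Z_0\times_XY$. The
origin of $Y/G$ splits completely in this component, and hence in $Z$.
In particular $Z$ is geometrically connected, and the points of
$Y(\F_Q)$ split completely in it. The function field of $Z$ is a
compositum of $G$-translates of tame extensions of $\F_Q(X)$, and $G$
acts on $\oX$. So $Z\to X$ is tame.

Propositions~\ref{prop:central} and~\ref{prop:nocentral} now give $Z=Y$.
Thus $Y$ dominates $Z_0$, and $Z_0\cong Y/T'$ for some $T'\le T$.
\end{proof}

\section{Remarks on curves and on the hypotheses}\label{sec:remarks}

Apart from $\SL_2$, there are three cases with $r=1$:
\[
\begin{array}{cccc}
 G&\oX&Q&|T|\\[2pt]
 \operatorname{SU}_3(q)&\text{Hermitian curve}&q^6&q^2-q+1\\
 {}^2B_2(q),\ q=2q_0^2&\text{Suzuki curve}&q^4&q-2q_0+1\\
 {}^2G_2(q),\ q=3q_0^2&\text{Ree curve}&q^6&q-3q_0+1 .
\end{array}
\]
The covers of Giulietti--Korchm\'aros and Skabelund have these degrees
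and lie in the corresponding ray class fields \cite[Sec.~5]{Skabelund}.
By Theorem~\ref{thm:main}, each of them is the Deligne--Lusztig cover
and is the whole ray class field. This recovers
\cite[Cor.~5.5]{Skabelund} and \cite[Thm.~1.1]{Taf} without the
Hasse--Weil bound or Weierstrass semigroups. For curves, the removal of
the word ``abelian'' can also be read off from the point count in
\cite[Prop.~3.3]{Taf}, which applies to any Galois cover.

The following comparison, not used above, shows why that count is
special to curves. If $Z\to X$ is a tame split cover of degree $n$, then
\[
   \#Z(\F_Q)=n\,\frac{|G|}{|T|},\qquad
   |\chi_c(Z)|=n\,\frac{|G|_{p'}}{|T|}.
\]
The ratio is $|G|_p=Q^{r/2}$, which is exactly Deligne's bound for an
eigenvalue of Frobenius on $H^r_c(Z)$. When $r=1$, the only higher group
is one-dimensional, and this borderline equality can be exploited. When
$r>1$, the groups $H^i_c(Z)$ with $r<i<2r$ have unknown dimensions and
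may carry larger eigenvalues.

Neither hypothesis of Theorem~\ref{thm:main} can be omitted. The
Artin--Schreier covers $u^p-u=\mu_1^n$, $p\nmid n$, give infinitely many
\'etale covers of $Y$ in which all of $Y(\F_Q)$ splits. Without the
splitting condition there are also many tame covers. For instance,
Drinfeld's half-space maps to $\PP^1\setminus\PP^1(\F_q)$ with
irreducible generic fibre, so over $k$ it has a tame Galois cover for
every group of order prime to $p$ with $q$ generators.

\end{document}
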